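\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Permanence and impermanence for four species]{Permanence and impermanence are both dense in an open set of four-species systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether every dissipative Kolmogorov system can be approximated by one that is robustly permanent or robustly impermanent. Hofbauer and Schreiber showed that the answer is negative for five species. We prove that it is already negative for four. There is a $C^1$-open set of four-species systems in which two kinds of systems are $C^r$-dense for every $r$: permanent systems, and systems for which an open set of positive orbits converges to a heteroclinic cycle on the boundary. In particular, robustly permanent systems are not dense among permanent four-species systems. The construction uses a Lorenz-type flow of three species whose singularities lie on a two-species face. In our examples each species on its own has logistic-type dynamics. Within this class, four is the smallest number of species for which the approximation fails.
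\end{abstract}

\maketitle

\section{Introduction}
Permanence was introduced by Schuster, Sigmund and Wolff \cite{SSW} as a notion of coexistence that does not depend on convergence to an equilibrium. A Kolmogorov system
\begin{equation}\label{kol}
\dot x_i=x_if_i(x),\qquad x\in\R^n_+,\quad i=1,\dots,n,
\end{equation}
is permanent if all positive solutions eventually stay in one compact subset of the open orthant. The property is usually verified either by average Liapunov functions \cite{H81,Hu84} or by decomposing the flow on the boundary. See \cite{HSig,HuS} for surveys.

Since growth rates are never known exactly, one wants the conclusion to survive small changes of $f$. Schreiber \cite{S00} gave a necessary condition and a sufficient condition for such robust permanence, both in terms of invariant measures on the boundary. Garay and Hofbauer \cite{GH} related the sufficient condition to average Liapunov functions. Later work covers structured populations \cite{HS10}, feedback variables \cite{PS} and invasion graphs \cite{HS22}.

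It is natural to hope that these methods decide the typical case, in the sense of the following \emph{dichotomy}: every dissipative system \eqref{kol} is a limit of systems that are robustly permanent or robustly impermanent. Hofbauer and Schreiber \cite{HS04} disproved this. They found an open set of systems in which permanent systems and systems with an attractor on the boundary are both dense. Their mechanism combines a chaotic attractor of three species with two further species that are rare near it, so it requires five species. For three species the boundary is two-dimensional and carries no chaos; see \cite{HL,S99}. As far as we know, the case of four species has remained open.

In this paper we show that the dichotomy fails for four species (Theorem \ref{main}). We construct a $C^1$-open set $\mathcal U$ and one smooth, compactly supported map $\varphi$ with the following property. On every segment $s\mapsto f+s\varphi$ in $\mathcal U$, a dense set of parameters gives permanent systems. For another dense set of parameters, an open set of positive orbits converges to a heteroclinic cycle on the boundary. We also check that the dichotomy holds for three species when each species on its own has logistic-type dynamics (Proposition \ref{three}). The set $\mathcal U$ lies in the corresponding class of four-species systems.

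The difficulty is that only one species is missing from a three-species attractor. If it invades, the orbit simply leaves the boundary. We overcome this by letting the chaotic set of species $1,2,3$ contain an equilibrium $O$ at which species $3$ is absent and declines. The stable manifold of $O$ is dense in the chaotic region. We then send into this region the one-dimensional unstable manifold $\Gamma$ of another equilibrium $A$, at which species $3$ grows and species $4$ declines. If $\Gamma$ converges to $O$, species $3$ collapses while species $4$ recovers, and a cycle closes up. If $\Gamma$ stays away from the face $x_3=0$, species $4$ recovers at no cost to species $3$.

The idea of letting the landing point of a separatrix in a chaotic set decide permanence is due to Hofbauer and Schreiber \cite{HS04}. Our three-species flow is a variant of the geometric Lorenz flow \cite{ABS,GW}, and the curve-growing argument in Proposition \ref{dense} goes back to Williams \cite{W}. The function used in the proof of permanence is a truncated average Liapunov function in the sense of \cite{H81,Hu84}.

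Section \ref{sec:not} fixes the notation and recalls two known criteria. The three-species flow is built in Section \ref{sec:lor}. In Section \ref{sec:crit} we add the fourth species and obtain criteria for permanence and impermanence in terms of $\Gamma$. These are applied to the dichotomy in Section \ref{sec:app}, and Section \ref{sec:dis} contains a discussion.

\section{Notation and preliminaries}\label{sec:not}
For $1\le r\le\infty$, let $\mathcal K^r_n$ be the set of $C^r$ maps $f:\R^n_+\to\R^n$ for which \eqref{kol} is dissipative, that is, has a compact global attractor. We give it the strong (Whitney) $C^r$ topology. An orbit is \emph{positive} if all its coordinates are positive.

\begin{definition}
The system $f$ is \emph{permanent} if there is $\delta>0$ such that $\liminf_{t\to\infty}x_i(t)\ge\delta$ for all $i$ and all positive orbits. Otherwise it is \emph{impermanent}. It has one of these properties \emph{robustly} if all systems in a neighborhood of $f$ in $\mathcal K_n^r$ have it.
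\end{definition}

Let $\mathcal L^r_n\subset\mathcal K^r_n$ be the set of systems such that, for each $i$, we have $f_i(0)>0$ and the $i$-th axis contains exactly one nonzero equilibrium $q_i$, with $\partial f_i/\partial x_i(q_i)<0$. These are the systems in which each species on its own has logistic-type dynamics.

For an invariant probability measure $\mu$, the \emph{invasion rate} of species $i$ is $\int f_i\,d\mu$. The next two results are needed only for three species.

\begin{lemma}[Robust permanence \cite{S00,GH}]\label{robust}
Suppose that the part of the global attractor in $\partial\R^n_+$ has a Morse decomposition $M_1,\dots,M_k$. Suppose that for each $j$ there are weights $\nu_1,\dots,\nu_n>0$ such that $\sum_i\nu_i\int f_i\,d\mu>0$ for every invariant probability measure $\mu$ on $M_j$. Then $f$ is robustly permanent.
\end{lemma}

\begin{lemma}[Heteroclinic cycles \cite{H94}]\label{cycle}
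Let $f\in\mathcal L_3^1$. Suppose that at each $q_i$ one missing species has invasion rate $e_i>0$ and the other has invasion rate $-c_i<0$, and that the unstable manifolds of $q_1,q_2,q_3$ form a cycle. If $e_1e_2e_3>c_1c_2c_3$, then the cycle admits weights as in Lemma \ref{robust}. If $e_1e_2e_3<c_1c_2c_3$, then it is asymptotically stable.
\end{lemma}

We also use the stable and strong unstable manifold theorems, and the fact that compact pieces of stable and unstable manifolds depend continuously, in the $C^1$ sense, on a $C^1$ vector field \cite{HPS,PdM}.

For four species we work in the coordinates
\[
u=\ln x_1,\quad v=\ln x_2,\quad z=x_3,\quad w=x_4,\qquad y=(u,v),\quad \xi=(y,z).
\]
Writing $h=f_3$ and $g=f_4$, system \eqref{kol} becomes
\begin{equation}\label{sys}
\dot\xi=X_f(\xi,w)=(f_1,f_2,zh),\qquad \dot w=wg.
\end{equation}
On a compact set of these coordinates, a $C^1$-small change of $f$ is a $C^1$-small change of $X_f$, $h$ and $g$.

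\section{A Lorenz-type flow that meets the boundary}\label{sec:lor}
Throughout this section $w=0$, so the state space is the half-space $\R^2\times\R_+$.

\subsection{The unperturbed flow}
In the box $B=[-\frac32,\frac32]\times[-1,1]\times[0,1]$ consider
\begin{equation}\label{box}
\dot u=u-u^3,\qquad \dot v=-20v,\qquad \dot z=z\left(3u^2-\tfrac{19}{20}\right).
\end{equation}
The equilibria are $O=(0,0,0)$, where $z$ declines, and $(\pm1,0,0)$, where $z$ grows. The field points into $B$ on the four lateral faces, so orbits can leave $B$ only through the top. For small $a>0$ let
\[
\Sigma=\{|u|\le a,\ |v|\le1,\ z=1\}.
\]
The orbit of $(u,v,1)\in\Sigma$ with $u\ne0$ enters $B$. After a time $\tau(u)$ it leaves at a point
\[
\left(\pm(1-\vartheta(|u|)),\ ve^{-20\tau(u)},\ 1\right),
\]
where the sign is that of $u$.

The function $z|u|^{19/20}(1-u^2)^{41/40}$ is a first integral. Hence, with $\alpha=38/41$, the function $s^\alpha(1-s^2)$ takes equal values at $s=|u|$ and $s=1-\vartheta(|u|)$. It has a simple zero of slope $-2$ at $s=1$, so
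\[
\vartheta(s)=\tfrac12s^\alpha(1+o(1)),\qquad \vartheta'(s)=\tfrac\alpha2s^{\alpha-1}(1+o(1))\qquad(s\to0).
\]
Since $u/\sqrt{1-u^2}$ grows like $e^t$, the function $e^{-\tau(u)}$ has a bounded derivative. As $1.9\,\alpha>1.76$, we can fix $a<1/10$ so small that $\vartheta(a)<1/10$ and
\begin{equation}\label{exp}
k\vartheta'\ge1.7\quad\text{on }(0,a],\qquad\text{where } k=1.9\,a/\vartheta(a).
\end{equation}

On the exit windows $W_\pm=\{|u\mp1|\le2\vartheta(a),\ |v|\le1,\ z=1\}$ define
\[
T_\pm(u,v)=\left(\pm\big(k(1-|u|)-0.95\,a\big),\ \pm\tfrac12+c_\pm v\right),
\]
regarded as maps into the top of $B$. The nonzero constants $c_\pm$ are so small that $|c_\pm|<\min\{k/4,1/10\}$ and the gradient of $c_\pm ve^{-20\tau(u)}$ has norm at most $1/2$. The flow \eqref{box} crosses $W_\pm$ upwards and crosses $T_\pm(W_\pm)$ downwards.

We need some further notation. Put
\[
C=[-3,3]^2,\qquad y_A=(10,0),\qquad D=\{|y-y_A|\le1\},\qquad B_A=D\times[0,1].
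\]
Let $\chi$ be a smooth, odd, nondecreasing function with $\chi(s)=s$ on $[0,1]$ and $\chi=2$ on $[3,\infty)$, and put $P(y)=-(\chi(u),\chi(v))$. Let $H$ be smooth, with $H=1$ on $[0,2]$, $H'<0$ on $(2,3)$ and $H=-1$ on $[3,\infty)$.

\begin{lemma}\label{model}
For suitable signs of $c_\pm$, there is a smooth vector field $X^0$ on $\R^2\times\R_+$, with last component $zh^0$ for a smooth function $h^0$, that has the following properties.
\begin{enumerate}[{\rm(i)}]
\item Near $B$ it is given by \eqref{box}. Near $B_A$ it is given by $\dot y=-(y-y_A)$, $\dot z=z$.
\item Two flow tubes in $\operatorname{int}C\times[1,2]$ carry $W_\pm$ to the top of $B$ by the maps $T_\pm$.
\item A third flow tube in $\{1\le z\le2\}$ carries a neighborhood of the top of $B_A$ in $\{z=1\}$ onto a small disc around the center of $\Sigma$.
\item $X^0$ points strictly into $C\times\R_+$ along $\partial C\times\R_+$, and $h^0=1$ when $z\le1/2$ and $y\notin C$.
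\item $X^0=(P(y),zH(z))$ outside $\{|u|,|v|<12,\ z<3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the usual gluing for geometric Lorenz flows. The three initial discs and the three target discs are pairwise disjoint. Join them in pairs by disjoint embedded cylinders above $z=1$ which, near their ends, are flow boxes of the fields in (i). To obtain such a cylinder, shrink the disc in a thin collar, follow an arc, and expand it again in a collar over the target. In this way any orientation-compatible affine map can be realized, and the signs of $c_\pm$ take care of the orientation.

Choose the third cylinder so that it crosses $\partial C\times\R_+$ once, transversally and inwards. On each cylinder take the field along its generators. Finally, glue these fields and those in (i) to $(P(y),zH(z))$ by a partition of unity subordinate to small neighborhoods. The conditions in (iv) are preserved by convex combinations.
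\end{proof}

The return map of $X^0$ to $\Sigma$ is defined for $u\neq0$ and equals
\begin{equation}\label{R0}
R^0(u,v)=\left(\pm\big(k\vartheta(|u|)-0.95\,a\big),\ \pm\tfrac12+c_\pm ve^{-20\tau(u)}\right).
\end{equation}
Its first component has modulus at most $0.95\,a$, and its $u$-derivative is at least $1.7$.

\subsection{Perturbations of the flow}
A \emph{$u$-curve} is a $C^1$ graph $v=\psi(u)$ in $\Sigma$, over a nondegenerate compact interval, with $|\psi'|\le1$. Its \emph{width} is the length of this interval.

\begin{lemma}\label{return}
There is $\sigma\in(0,a/2)$ such that the following holds for every $C^1$ field $X$ that is tangent to $\{z=0\}$ and sufficiently $C^1$-close to $X^0$ on $C\times[0,4]$.
\begin{enumerate}[{\rm(i)}]
\item The set $S$ of points of $\Sigma$ whose forward orbits stay in $B$ is a graph $u=\varsigma(v)$, with $|\varsigma|<\sigma/4$ and $|\varsigma'|<1/2$. These orbits converge to the continuation of $O$, which we again call $O$.
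\item The return map $R:\Sigma\setminus S\to\Sigma$ is well defined and $C^1$. It maps each $u$-curve disjoint from $S$ onto a $u$-curve at least $3/2$ times as wide.
\item $R$ maps $\{|u|\le\sigma\}\setminus S$ into $\{|u|\ge a/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be the $C^1$ distance from $X$ to $X^0$. We first study orbits from $\Sigma$ that leave $B$ after a long time $\tau\ge T_0$.

If $T_0$ is large and $\eta$ is small, then the exit point is as close as we wish to one of the points $(\pm1,0,1)$. Otherwise a limit would give another point of the top of $B$ whose backward orbit under \eqref{box} stays in $B$. Such a point has $v=0$ and $|u|\le1$. If $|u|<1$, then $u\to0$ and $z\to\infty$ in backward time, which is impossible. Hence these orbits exit transversally, pass through a tube, and return to $\Sigma$ near $(\mp0.95\,a,\pm\frac12)$.

To estimate the derivative, take $\zeta=(1,s,0)$ with $|s|\le1$. Transport the bivector $X\wedge\zeta$ by the linearized flow, and write it as
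\[
m\,\partial_u\wedge\partial_z+\partial_v\wedge b,\qquad b\in\operatorname{span}(\partial_u,\partial_z).
\]
The Jacobian matrix of the $(u,z)$-part of \eqref{box} has trace $1/20$, and its norm on $B$ is less than $13$. Therefore
\[
\dot m=\tfrac1{20}m+O(\eta)(|m|+|b|),\qquad \tfrac{d}{dt}|b|\le-7|b|+O(\eta)(|m|+|b|).
\]
Initially $|m|\ge1/2$ and $|b|\le25$. For small $\eta$ it follows that $|b|/|m|$ stays bounded and that $|m(t)|\ge\frac12e^{t/40}$. Moreover $|b(\tau)|\le|m(\tau)|$ if $T_0$ is large.

Let $\zeta'=(\zeta'_u,\zeta'_v,0)$ be the image of $\zeta$ under the passage map through $B$. At the exit point the transported bivector equals $X\wedge\zeta'$. Thus $|m(\tau)|=|X_z\zeta'_u|$ and $|b(\tau)|\ge|X_z\zeta'_v|$, where $X_z$ is the last component of $X$. So $\zeta'$ has slope at most $1$, and $|\zeta'_u|$ is as large as we wish when $T_0$ is large. The tube maps are $C^1$-close to $T_\pm$. Hence $DR\,\zeta$ has slope at most $1$, and its $u$-component has modulus at least $3/2$.

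Fix such a $T_0$. Choose $\sigma$ so small that, for small $\eta$, orbits starting in $\Sigma\cap\{|u|\le\sigma\}$ stay in $B$ for a time at least $T_0$. On the compact set $\Sigma\cap\{|u|\ge\sigma\}$ the map $R$ is $C^1$-close to $R^0$, so the same derivative bounds follow from \eqref{exp} and \eqref{R0}. This proves (ii) and (iii).

For (i), fix a small $\epsilon>0$ and let $\eta$ be small relative to it. Once $|u|\ge\epsilon$, an orbit staying in $B$ moves into the region $\big||u|-1\big|<1/10$ and remains there. In that region $z$ grows exponentially, so the orbit must leave $B$. Hence the orbits of $S$ satisfy $|u|<\epsilon$ for all $t\ge0$. After a bounded time they therefore stay in a small neighborhood of $O$, and so lie in its local stable manifold. The preimage of this manifold under the flow over that bounded time meets $\Sigma$ in a graph $C^1$-close to $\{u=0\}$. Conversely, the orbits of this graph stay in $B$.
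\end{proof}

\begin{proposition}\label{dense}
Let $X$ be as in Lemma \ref{return}. Every $u$-curve contains a point whose orbit converges to $O$. It also contains a point whose orbit satisfies $\inf_{t\ge0}z(t)>0$.
\end{proposition}

\begin{proof}
If no iterate of the curve met $S$, the widths of its iterates would be unbounded. This proves the first assertion.

For the second, we may assume that the curve has width $\ell\le\sigma/2$. Put
\[
U=\{(u,v)\in\Sigma:\ |u-\varsigma(v)|<\ell/100\},
\]
and let $J$ be any $u$-curve of width $\ell$. If $J$ misses $U$, then $R(J)$ has width greater than $\ell$.

If $J$ meets $U$, then $J\subset\{|u|\le\sigma\}$. Along $J$ the function $u-\varsigma(v)$ has $u$-derivative at least $1/2$, so $J\cap U$ is an arc of width at most $0.04\,\ell$. Hence $J\setminus U$ contains a $u$-curve $J'$ of width $0.48\,\ell$. By Lemma \ref{return}(iii), $R(J')$ misses $U$. So $R^2(J')$ is a $u$-curve of width at least $0.48\cdot\frac94\,\ell>\ell$.

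In both cases a compact subarc of $J$ is mapped by $R$ or $R^2$ onto a $u$-curve of width $\ell$, without meeting $U$ beforehand. Repeating this step gives nested compact arcs. A point of their intersection has an $R$-orbit that never meets $U$. The return time is bounded on the compact set $\Sigma\setminus U$, so $z$ is bounded below along the orbit of this point.
\end{proof}

\section{Criteria for permanence and impermanence}\label{sec:crit}
\subsection{The four-species systems}
Let $Q=[-15,15]^2\times[0,4]\times[0,5]$, in the coordinates $(u,v,z,w)$. Choose $L\ge1$ so that $L-1$ bounds both $|h^0|$ and the Lipschitz constant of $X^0$ on $[-15,15]^2\times[0,4]$. Put
\[
M=L+2,\qquad G=64M.
\]
Choose smooth functions as follows.
\begin{itemize}
\item $\beta(w)\in[0,1]$ vanishes for $w\le1$ and equals $1$ for $w\ge2$.
\item $\gamma(\xi)\in[0,1]$ is supported in $\{|y-y_A|<1,\ z<1\}$ and equals $1$ on $\{|y-y_A|\le\frac12,\ z\le\frac12\}$.
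\item $g_0(w)$ equals $M$ for $w\le3$, equals $-1$ for $w\ge4$, and has $g_0'<0$ on $(3,4)$.
\end{itemize}
Define $f^0$ through \eqref{sys} by
\begin{equation}\label{f0}
\begin{aligned}
X_{f^0}&=(1-\beta)X^0+\beta\,\big(P(y-y_A),\,zH(z)\big)-G\gamma\,(y-y_A,\,0),\\
g&=(1-\gamma)g_0(w)-G\gamma .
\end{aligned}
\end{equation}
The growth rates do not depend on $u$ for $u\le-15$, nor on $v$ for $v\le-15$. So $f^0$ extends smoothly to $\R^4_+$. Let
\[
\mathcal U=\{f:\ \|f-f^0\|_{C^1(\R^4_+)}<\eta\},
\]
where $\eta>0$ will be decreased finitely many times. Every $f\in\mathcal U$ is dissipative. The set $Q$ is forward invariant, and every positive orbit enters it. On the four axes, the growth rate of the species present under $f^0$ is $-\chi(u)$, $-\chi(v)$, $H(z)$ and $g_0(w)$, respectively. Hence $\mathcal U\subset\mathcal L^1_4$. From now on all orbits are taken in $Q$.

Let $N=B_A\times[0,5]$. In $N$ the system $f^0$ satisfies
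\begin{equation}\label{inN}
\dot y=-(1+G\gamma)(y-y_A),\qquad\dot z=z.
\end{equation}
Let $\nu(w)\in[0,1]$ be smooth, with $\nu=1$ for $w\le2$ and $\nu=0$ for $w\ge3$, and define
\[
V=z\,\phi(w),\qquad \phi(w)=\exp\int_1^w\frac{\nu(s)}{s}\,ds.
\]
The function $\phi$ is nondecreasing, $\phi(w)=w$ for $w\le2$, and $\phi\le3$.

\begin{lemma}\label{basic}
If $\eta$ is small, there is $\varepsilon_0\in(0,1)$ such that the following holds for all $f\in\mathcal U$.
\begin{enumerate}[{\rm(i)}]
\item In $N$ we have $\frac12\le h\le2$, and $\frac d{dt}|y-y_A|\le-\frac14$ when $|y-y_A|\ge\frac12$. Also $g\le-G/2$ where $\gamma=1$. In particular, a positive orbit in $N$ leaves $N$ in finite time, and does so through the top $z=1$.
\item $g\le2M$ everywhere, and $g\ge L+1$ outside $N$ when $w\le3$.
\item $\frac d{dt}\ln V\ge\frac12$ along positive orbits outside $N$ when $z\le\frac12$.
\item An orbit that leaves $N$ with $0<w\le\varepsilon_0$ stays outside $N$ until $w=1$. An orbit that leaves $N$ with $w=0$ never returns.
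\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities in (i) and (ii) hold strictly for $f^0$, by \eqref{f0} and \eqref{inN}.

For (iii), note that $\frac d{dt}\ln V=h+\nu g$. Consider $f^0$ outside $N$ with $z\le\frac12$. If $w\le2$, then $h+\nu g\ge M-L=2$. If $w\ge2$, then $h=1$ and $\nu g\ge0$.

For (iv), the third tube carries the top of $B_A$ into $\operatorname{int}C\times\R_+$ within some time $T_1$, without meeting $B_A$ again. Put $\varepsilon_0=e^{-2MT_1}$. By (ii), $w\le1$ during this time, so $X_f$ is close to $X^0$ and the orbit reaches $C\times\R_+$. By Lemma \ref{model}(iv) it stays there as long as $w\le1$.
\end{proof}

The system $f^0$ has the hyperbolic equilibrium $(y_A,0,0)$. Let $A$ be its continuation for $f\in\mathcal U$. The unstable manifold of $A$ is a single orbit $\Gamma(t)$ in the face $w=0$. Inside $N$ it is a graph $y=Y(z)$, and $Y$ tends to the constant $y_A$ in $C^1[0,1]$ as $\eta\to0$. We regard $\Gamma(t)$ as a point of $\xi$-space and normalize time by $\Gamma(0)=(Y(1),1)$.

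The next lemma shows that after a long visit to $N$, an orbit follows $\Gamma$ until species $4$ has recovered.

\begin{lemma}\label{shadow}
If $\eta$ is small, the following holds for $f\in\mathcal U$ and every orbit with $w>0$.
\begin{enumerate}[{\rm(i)}]
\item If the orbit is in $N$ during $[0,t]$, then $\rho=|y-Y(z)|/w$ satisfies
\[
\rho(t)\le2+\max\{0,\ 2/w(0)-2\}\,e^{-t/2}.
\]
\item If the orbit leaves $N$ at time $0$ with $\rho\le3$ and $w\le\varepsilon_0$, then
\[
|\xi(t)-\Gamma(t)|\le3w(t)\qquad\text{until }w=1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $d=y-Y(z)$. We subtract the invariance equation of the graph of $Y$ from the equation for $y$. By \eqref{inN}, this gives
\[
\dot d=-(1+G\gamma(y,z))\,d-G\big(\gamma(y,z)-\gamma(Y,z)\big)(Y-y_A)+o(1)(|d|+w),
\]
where $o(1)\to0$ uniformly as $\eta\to0$. The middle term is also $o(1)|d|$. Hence, for small $\eta$,
\[
\tfrac d{dt}|d|\le-\left(\tfrac34+G\gamma\right)|d|+w.
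\]
If $\rho>2$, then $w<1$, because $|d|\le2$. In that case $g\ge-G\gamma-\frac14$, and therefore $\dot\rho\le-\rho/2+1$. Since $\rho(0)\le2/w(0)$, the assertion follows.

(ii) By Lemma \ref{basic}(iv), both orbits stay in the region where $X_{f^0}=X^0$. The difference $X_f-X_{f^0}$ has Lipschitz constant at most $1$ on $Q$. So $e=|\xi-\Gamma|$ satisfies $\dot e\le Le+w$. Since $g\ge L+1$, we obtain
\[
\tfrac d{dt}(e/w)\le-e/w+1.
\]
Initially $e/w=\rho\le3$, so $e/w\le3$ throughout.
\end{proof}

\subsection{Permanence}
\begin{theorem}\label{perm}
Let $f\in\mathcal U$. If the $z$-coordinate of $\Gamma(t)$ is bounded away from zero for $t\ge0$, then $f$ is permanent.
\end{theorem}

\begin{proof}
Choose $\delta\in(0,\frac12]$ such that $z\ge2\delta$ along $\Gamma(t)$ for $t\ge0$. Put $\varepsilon=\min\{\varepsilon_0,\delta/3\}$, and let $K$ bound $|h|$ and $|g|$ on $Q$. Fix a positive orbit. Call a time \emph{regular} if $w\ge\varepsilon$ and the orbit is outside $N$ or is just leaving it.

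By Lemma \ref{basic}(i), (ii) and (iv), regular times exist, and each visit to $N$ is followed by a regular time before the next visit begins. From a regular time until the next entry into $N$ we have $w\ge\varepsilon$. Thus all visits after the first regular time begin with $w\ge\varepsilon$.

Consider such a visit. Let $t_1$ be its exit time, and let $t_2\ge t_1$ be the next regular time. Put $T^*=2\ln(2/\varepsilon)$. We claim that
\begin{equation}\label{rec}
z\ge\delta_1:=\min\{\delta,\,e^{-K^2T^*}\}\quad\text{on }[t_1,t_2].
\end{equation}
Since $z(t_1)=1$, we may assume that $w(t_1)<\varepsilon$. If the visit lasts at least $T^*$, then $\rho(t_1)\le3$ by Lemma \ref{shadow}(i). Lemma \ref{shadow}(ii) then gives $z\ge2\delta-3\varepsilon\ge\delta$ on $[t_1,t_2]$. If the visit is shorter, then $w(t_1)\ge\varepsilon e^{-KT^*}$. As $g\ge1$ on $[t_1,t_2]$, we get $t_2-t_1\le KT^*$, and hence $z\ge e^{-K^2T^*}$. This proves \eqref{rec}.

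From $t_2$ until the next entry into $N$ we have $w\ge\varepsilon$. During this period $V$ increases when $z\le\frac12$, and $V\ge\varepsilon/2$ when $z\ge\frac12$. Since $V(t_2)\ge\varepsilon\delta_1$, it follows that $V\ge\varepsilon\delta_1$ throughout, and so
\[
z\ge\delta_2:=\varepsilon\delta_1/3.
\]
During the next visit $z$ increases, and the visit lasts at most $2\ln(1/\delta_2)$. Therefore
\[
w\ge\delta_3:=\varepsilon\,\delta_2^{2K}
\]
during that visit. After it, $w$ increases until the next regular time. By induction, $z\ge\delta_2$ and $w\ge\delta_3$ for all $t\ge t_2$.

If there is no visit after the first regular time, then $w\ge\varepsilon$ from that time on. The function $V$ grows exponentially until $z\ge\frac12$, and afterwards $z\ge\delta_2$ as above.

The constants $\delta_2$ and $\delta_3$ do not depend on the orbit, and $x_1,x_2\ge e^{-15}$ in $Q$. Hence $f$ is permanent.
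\end{proof}

\subsection{Impermanence}
The point $(O,0)$ is an equilibrium of the four-species system. Its eigenvalue $g(O,0)$ is at least $L+1$, and its other eigenvalues have modulus at most $L$. So it has a one-dimensional strong unstable manifold. The half of this manifold with $w>0$ is an orbit $\Delta$ in the face $z=0$.

\begin{theorem}\label{imperm}
Let $f\in\mathcal U$, and suppose that $\Gamma(t)\to O$ as $t\to\infty$. Then $\Delta$ converges to $A$. Moreover, the heteroclinic cycle $\overline\Gamma\cup\overline\Delta\subset\partial\R^4_+$ is the omega limit set of every point in a nonempty open subset of the positive orthant. In particular, $f$ is impermanent.
\end{theorem}

\begin{proof}
Below, $c$ denotes constants that depend only on $f$. Suppose that at some time an orbit is outside $N$, with $w\ge1$ and $z=e^{-Z}$, where $Z$ is large. We follow it through one circuit.

As long as $y\notin D$, the coordinate $w$ increases to $2$ within unit time and then stays at least $2$. For $w\ge2$ the velocity $\dot y$ is close to $P(y-y_A)$. So $y$ reaches $D$ within a bounded time. The orbit therefore enters $N$ with $w\ge1$ and $\ln(1/z)\ge Z-c$.

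By Lemma \ref{basic}(i), this visit lasts a time $T\ge(Z-c)/2$. Apart from bounded intervals at its beginning and end, it is spent where $\gamma=1$. At the exit, therefore,
\[
\ln(1/w)\ge GT/2-c\ge16MZ-c.
\]
Also $\rho\le2$ throughout the visit, by Lemma \ref{shadow}(i).

Since $g\le2M$, the orbit now needs a time at least $8Z-c$ to reach $w=1$. By Lemma \ref{shadow}(ii), it satisfies $|\xi-\Gamma|\le3w$ in the meantime. Now $\Gamma(t)\to O$, and $h(O,0)$ is close to $-19/20$. Hence $h\le-\frac12$ during all of this time, apart from bounded intervals at its two ends. When $w$ reaches $1$, the orbit is outside $N$ and
\[
\ln(1/z)\ge4Z-c\ge2Z,
\]
provided that $Z\ge Z_0$ for a suitable constant $Z_0$.

Consequently, every orbit starting in the open set
\[
\{y\in\operatorname{int}C,\quad 0<z<e^{-Z_0},\quad 1<w<2\}
\]
makes infinitely many circuits, and $Z$ at least doubles in each of them. The first two steps of the argument, applied in the face $z=0$, show that $\Delta$ enters $N$, stays there, and converges to $A$.

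It remains to identify the omega limit set. Let $t_k$ be the successive exit times from $N$, and let $s_k>t_k$ be the following times at which $w=1$. Then $x(t_k)\to(\Gamma(0),0)$ and $s_k-t_k\to\infty$. The backward orbit of any limit point of $x(s_k)$ lies in $z=0$ and satisfies $|\xi-O|\le3w$ and $g\ge L+1$. It therefore lies in the strong unstable manifold of $(O,0)$. So $x(s_k)$ converges to a point of $\Delta$, and the omega limit set contains the cycle.

Conversely, take a convergent sequence $x(\tau_j)$ with $\tau_j\to\infty$. If $\tau_j$ stays within a bounded distance of the set $\{s_k\}$, then the limit lies on $\Delta$. Otherwise, along a subsequence, $w(\tau_j)\to0$. In that case Lemma \ref{shadow} shows that the limit lies in $\overline\Gamma$.
\end{proof}

\section{Applications to the dichotomy}\label{sec:app}
\subsection{Four species}
\begin{theorem}\label{main}
There are a nonempty open set $\mathcal U\subset\mathcal K^1_4$, which is contained in $\mathcal L_4^1$ and contains a $C^\infty$ system, and a compactly supported $C^\infty$ map $\varphi:\R^4_+\to\R^4$ with the following property. For every $f\in\mathcal U$, each of the following sets is dense in $\{s\in\R:f+s\varphi\in\mathcal U\}$:
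\begin{enumerate}[{\rm(i)}]
\item the set of $s$ for which $f+s\varphi$ is permanent;
\item the set of $s$ for which a nonempty open set of positive orbits of $f+s\varphi$ converges to a heteroclinic cycle in $\partial\R^4_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\mathcal U$ as in Section \ref{sec:crit}, with $\eta$ so small that Lemma \ref{return} applies to $X_f(\cdot,0)$.

In the third tube of Lemma \ref{model}, use flow-box coordinates $(a_1,a_2,t)$, where $(a_1,a_2)$ are the $(u,v)$-coordinates of the point at which the orbit of $X^0$ reaches $\Sigma$. Let $\kappa\ge0$ be a smooth bump function supported in the interior of this tube, away from $B_A$ and from $C\times\R_+$. We require $\kappa$ to be positive at some point of the orbit $\Gamma$ of $f^0$. Multiply the field $\kappa\,\partial/\partial a_1$ by a cutoff function of $w$ that equals $1$ near $w=0$. Let $\varphi$ be the corresponding change of the growth rates, with $\varphi_4=0$.

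For $f\in\mathcal U$, let $\pi(s)$ be the point at which the orbit $\Gamma$ of $f+s\varphi$ first reaches $\Sigma$. The map $\pi$ is $C^1$. Its derivative is given by the variational equation, so it depends continuously on $f+s\varphi$ in the $C^1$ topology. For $f=f^0$, the vector $\pi'(0)$ is a positive multiple of $(1,0)$. After decreasing $\eta$, we may therefore assume that $\pi$ maps every nondegenerate compact interval of admissible parameters onto a $u$-curve.

In the face $w=0$, the set $C\times\R_+$ is forward invariant, and the flow in it does not depend on $s$. By Proposition \ref{dense}, every such interval contains a parameter for which $z$ is bounded below along $\Gamma(t)$, $t\ge0$. It also contains a parameter for which $\Gamma(t)\to O$. Theorems \ref{perm} and \ref{imperm} complete the proof.
\end{proof}

Since $\varphi$ is smooth and has compact support, $f+s\varphi\to f$ in every $C^r$ topology as $s\to0$. This gives the following consequence.

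\begin{corollary}\label{cor}
Let $1\le r\le\infty$. No system in the nonempty open set $\mathcal U\cap\mathcal K^r_4$ is robustly permanent or robustly impermanent. In particular, the dichotomy fails for four species, and robustly permanent systems are not dense among the permanent systems in $\mathcal K^r_4$.
\end{corollary}

\begin{remark}\label{rates}
The support of $\varphi$ meets $\partial\R^4_+$ only in a part of the third tube. Boundary orbits pass through this part and never return to it. By Poincar\'e recurrence, all the systems $f+s\varphi$ in $\mathcal U$ therefore have the same invariant probability measures on the boundary, with the same invasion rates.
\end{remark}

\subsection{Three species}
The next statement is assembled from known results, in the spirit of \cite{HL,S99}. We include it to show that Theorem \ref{main} is sharp within the classes $\mathcal L_n^r$.

\begin{proposition}\label{three}
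For $n\le3$, the systems that are robustly permanent or robustly impermanent are dense in $\mathcal L^r_n$.
\end{proposition}

\begin{proof}
We treat $n=3$; the other cases are simpler. By a small perturbation, make the equilibria $q_i$ hyperbolic. Next apply the Kupka--Smale theorem \cite{PdM} in each open coordinate quadrant. We may then assume that all equilibria and periodic orbits in the coordinate planes are hyperbolic there, and that no orbit in an open quadrant joins two saddles of that plane.

By the Poincar\'e--Bendixson theorem, there are finitely many of these critical elements. They contain all limit sets of the boundary flow, and there is no cycle of connections within a single plane. Changing $f_k$ on the plane $x_k=0$ does not affect the flow in that plane. So we may also assume that all invasion rates of missing species at critical elements are nonzero.

Suppose that all missing species have negative invasion rates at some critical element. Then its stable manifold contains positive points. This property persists under perturbation, so $f$ is robustly impermanent.

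Suppose instead that every critical element can be invaded by some species. Then each of them admits weights as in Lemma \ref{robust}. A cycle of connections must change planes at some $q_i$, and must leave $q_i$ along its unstable separatrix. This separatrix converges to an attracting critical element of its plane, which must be another $q_j$ if the cycle is to continue. So the only possible cycle is the one in Lemma \ref{cycle}.

If this cycle is absent, the critical elements form a Morse decomposition, and Lemma \ref{robust} applies. If it is present, it is an attractor of the boundary flow and persists under perturbation. It forms a Morse decomposition together with the remaining critical elements. After a further perturbation we have $e_1e_2e_3\ne c_1c_2c_3$. Lemmas \ref{robust} and \ref{cycle} then give robust permanence or robust impermanence.
\end{proof}

\section{Discussion}\label{sec:dis}
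We have shown that four species suffice for permanence and impermanence to be dense in the same open set of Kolmogorov systems. For the systems in $\mathcal U$, both outcomes are produced by the behavior of one boundary orbit $\Gamma$:
\begin{itemize}
\item if $\Gamma$ stays away from the face $x_3=0$ in forward time, then the system is permanent;
\item if $\Gamma$ converges to $O$, then an open set of positive orbits converges to a heteroclinic cycle, and species $3$ and $4$ take turns in becoming ever rarer.
\end{itemize}
Both alternatives occur along arbitrarily short segments in a fixed direction. By Remark \ref{rates}, invasion rates do not distinguish between them.

Our conclusion differs in one respect from the five-species result of \cite{HS04}. The cycle in Theorem \ref{imperm} attracts an open set, but it is not asymptotically stable, since $O$ also has an unstable direction inside the face $x_3=x_4=0$. This does not affect Corollary \ref{cor}.

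We close with three questions that our arguments leave open.
\begin{itemize}
\item For four species, can permanent systems and systems with an asymptotically stable attractor on the boundary be dense in the same open set?
\item Does the dichotomy hold for all dissipative three-species systems, including those outside $\mathcal L_3^r$?
\item Is there an open set with the properties in Theorem \ref{main} inside the family of four-species Lotka--Volterra systems?
\end{itemize}

\end{document}
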